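\documentclass[11pt]{amsart}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FL}{\mathrm{FL}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Tor}{\operatorname{Tor}}

\title[Short proofs for the parafree counterexamples]{Short proofs for the parafree counterexamples\\ of Ionin and Mikhailov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ionin and Mikhailov found finitely generated parafree Lie rings and augmented
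algebras whose second homology does not vanish. We give shorter, self-contained
proofs of all four of their theorems. One elementary lemma yields parafreeness
in every case. The second homology of the associative example is obtained by
counting subwords. That of the Lie examples is obtained by observing that
dividing the relators by $p$ multiplies a Hochschild--Serre differential by~$p$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{parafree} group is a residually nilpotent group $G$ that receives a map
from a free group $F$ such that $F/\gamma_n(F)\to G/\gamma_n(G)$ is bijective
for every $n$, where $\gamma_n$ is the $n$th term of the lower central series.
The notion is due to Baumslag \cite{Ba67}. Two of his questions ask whether a
finitely generated parafree group must have $H_2(G)=0$ (the \emph{Parafree
Conjecture}), and whether it must be finitely presented; see \cite{Ba05}.
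Without finite generation, $H_2$ can be nonzero \cite{Bou77}. For the present
state of the conjecture, see \cite{Ko26}.

Both questions make sense for other algebraic structures. Ivanov, Mikhailov and
Zaikovskii \cite{IMZ} found countable parafree Lie algebras with $H_2\neq0$.
Ivanov and Lopatkin \cite{IL} studied parafree augmented algebras and left the
finitely generated case of the conjecture open. Ionin and Mikhailov \cite{IM}
then answered both questions negatively, for Lie rings and for augmented
algebras.

This note simplifies their proofs. The examples and the four theorems below are
theirs, apart from a slight sharpening of Theorem~\ref{thm:A}(2). No result of
\cite{IM} is assumed.

\subsection{The Lie-ring examples}

Brackets are right-normed, so that $[x,y,z]=[x,[y,z]]$, and $\FL_\OO(X)$ is the
free Lie algebra on $X$ over a ring $\OO$. Put
$\gamma_\omega(L)=\bigcap_n\gamma_n(L)$. A Lie ring $L$ is \emph{parafree on}
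$b_1,\dots,b_m\in L$ if $\gamma_\omega(L)=0$ and the map
$F=\FL_\Z(\xi_1,\dots,\xi_m)\to L$, $\xi_i\mapsto b_i$, gives isomorphisms
$F/\gamma_n(F)\cong L/\gamma_n(L)$ for all $n$. Homology is that of the
Chevalley--Eilenberg complex $\Lambda^\bullet L$.

\begin{theorem}\label{thm:A}
Put $L=L_0/\gamma_\omega(L_0)$, where
\[
L_0=\langle q_1,q_2,q_3,z,u,v\mid
z=[u,v]+2q_1,\ u=[v,z]+2q_2,\ v=2q_3-[z,u]\rangle .
\]
\begin{enumerate}
\item The Lie ring $L$ is parafree on $q_1,q_2,q_3$.
\item One has $H_2(L)\cong\Z/2$; in particular, $H_2(L)\otimes\F_2\cong\F_2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:B}
Let $P$ be the Lie subring of $\FL_\Q(t,a)$ generated by $t,a,f_1/5,f_2/5$, where
\[
w=[t,a]-2a,\qquad f_1=[t,t,w]-w,\qquad f_2=[a,t,t,a]-[w,w,t,w].
\]
\begin{enumerate}
\item The Lie ring $P$ is parafree on $t$ and $a-2f_1/5$.
\item One has $H_2(P)\otimes\F_5\cong\F_5^{\oplus\aleph_0}$, and $P$ has no
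finite presentation.
\end{enumerate}
\end{theorem}

\subsection{The associative example}

Let $\kk$ be any nonzero commutative ring. For an associative unital
$\kk$-algebra $B$ with augmentation $\varepsilon\colon B\to\kk$, write
$I(B)=\ker\varepsilon$ and $H_i(B)=\Tor_i^B(\kk,\kk)$. Free algebras are
augmented by sending the generators to $0$. We put $\gamma_n(B)=I(B)^n$ and
define parafreeness as above, with $F=\kk\langle\xi_1,\dots,\xi_m\rangle$. Let
\[
T=\kk\langle a,b,c,d,x,y\rangle,\qquad
e_\ell=(1+a)(1+b)^\ell(1+c)-(1+d)(1+x)^\ell(1+y)\quad(\ell\geq0),
\]
and let $J\subseteq T$ be the two-sided ideal generated by all the $e_\ell$.

\begin{theorem}\label{thm:main}
Put $A=T/J$.
\begin{enumerate}
\item The algebra $A$ is parafree on $a,b,c,d$.
\item The $\kk$-module $H_2(A)$ is isomorphic to $\kk^{\oplus\aleph_0}$, and
$A$ has no finite presentation.
\end{enumerate}
\end{theorem}

The powers of an ideal $I$ are continued transfinitely by the rule
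$I^{\alpha+1}=I^\alpha I+II^\alpha$, with intersections at limit ordinals.

\begin{theorem}\label{thm:length}
Put $A_0=T/(e_0,e_1)$ and $I=I(A_0)$. The least ordinal $\alpha$ with
$I^\alpha=I^{\alpha+1}$ is $\omega^2$.
\end{theorem}

\subsection{Comparing with the original proofs}

For Theorem~\ref{thm:main}, the argument of \cite{IM} passes through $A_0$, its
completion, $2$-acyclic morphisms, and a Diamond Lemma basis in infinitely many
auxiliary variables. We use none of these. The relators are separated from one
another by functions that count subwords, see \eqref{eq:count}, and the Hopf
formula then gives $H_2(A)$. Marking the subwords instead of counting them gives
Theorem~\ref{thm:length}.

Each Lie example $D$ arises from a presentation $G=F/R$ by adjoining $\frac1pR$
to $F$. In \cite{IM}, the whole structure of $D\otimes\F_p$ is determined by a
filtration argument. We only need to map the extension $R\to F\to G$ to an
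extension $N\to D\to G$. For Theorem~\ref{thm:B}, this makes it unnecessary to
know $H_2(G\otimes\F_5)$, and a $3\times3$ determinant replaces the Koszul
homology computations of \cite{IM}.

Three arguments are retained from \cite{IM}. The first is the comparison of
lowest-degree terms in Lemma~\ref{lem:criterion}. It appears there in the Lie
setting, and we note that it suffices by itself for all the examples. The second
is the computation of $G$ in Section~\ref{sec:B}, whose commutation step is in
the style of Baumslag's metabelian examples \cite{Ba77}. The cycles in that
section also come from \cite{IM}. The third is the cancellation argument in
Lemma~\ref{lem:embedding}, together with the map $\theta$. Subword counting
functions are familiar from Brooks's quasimorphisms \cite{Br81,HT18}, and the
role of non-overlapping leading words is familiar from \cite{An82,Be78}.

\subsection{Organization}

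Section~\ref{sec:prelim} contains the criterion for parafreeness and standard
facts on Lie homology. Section~\ref{sec:divided} treats divided relators, and
Sections~\ref{sec:A} and~\ref{sec:B} deduce Theorems~\ref{thm:A}
and~\ref{thm:B}. The associative part, Sections~\ref{sec:embedding}
and~\ref{sec:homology}, can be read directly after Lemma~\ref{lem:criterion}.

\subsection{AI use statement}

This note was written by an AI system. Its proofs have not been formalized.

\section{Preliminaries}\label{sec:prelim}

\subsection{A criterion for parafreeness}

\begin{lemma}\label{lem:criterion}
Let $\pi\colon B\to E$ be a morphism of augmented algebras with
$E=\kk\langle x_1,\dots,x_m\rangle$, or of Lie rings with
$E=\FL_\Q(x_1,\dots,x_m)$. Suppose that $b_1,\dots,b_m\in\gamma_1(B)$ span
$\gamma_1(B)/\gamma_2(B)$ over $\kk$, respectively $\Z$. Suppose also that the
linear parts of the $\pi(b_i)$ form a basis of the degree-one part of $E$ over
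$\kk$, respectively $\Q$. Then $\ker\pi=\gamma_\omega(B)$, and
$B/\gamma_\omega(B)$ is parafree on the images of the $b_i$.
\end{lemma}

\begin{proof}
Let $F$ be the free algebra or free Lie ring on $\xi_1,\dots,\xi_m$. Send
$\xi_i$ to $b_i$ and consider
\[
F/\gamma_n(F)\longrightarrow B/\gamma_n(B)\longrightarrow E/\gamma_n(E).
\]
The first map is onto, because each $\gamma_j(B)/\gamma_{j+1}(B)$ is spanned by
$j$-fold products of the $b_i$. The composite is injective, because it acts on
the lowest-degree component of an element by an invertible linear substitution.
So the first map is bijective and the second is injective. The latter says that
$\gamma_n(B)=\pi^{-1}(\gamma_n(E))$. Intersecting over $n$ gives
$\gamma_\omega(B)=\ker\pi$. Finally, factoring out $\gamma_\omega(B)$ makes $B$
residually nilpotent and does not change the quotients $B/\gamma_n(B)$.
\end{proof}

\subsection{Homology of Lie algebras}

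Let $\OO$ be $\Z$ or its localization at a prime. For a Lie $\OO$-algebra $D$
that is free as a module, $H_*(D)=\Tor_*^{U(D)}(\OO,\OO)$. An extension
$0\to N\to D\to G\to0$ of such algebras has a natural Hochschild--Serre spectral
sequence
\[
E^2_{ij}=H_i(G;H_j(N))\Longrightarrow H_{i+j}(D),
\]
in which $G$ acts on $H_1(N)=N_\ab=N/[N,N]$ by the adjoint action
\cite[Chapter~XIII and Chapter~XVI, \S6]{CE}. For $F=\FL_\OO(X)$, the free
resolution $0\to U(F)^{\oplus X}\to U(F)\to\OO\to0$ gives $H_i(F)=0$ for
$i\geq2$. The next lemma is standard.

\begin{lemma}\label{lem:relation}
Let $R$ be an ideal of $F=\FL_\OO(X)$ such that $G=F/R$ is a free $\OO$-module.
Then $R_\ab$ is torsion-free. The differential
$d_F\colon H_n(G)\to H_{n-2}(G;R_\ab)$ on the second page of the spectral
sequence of $R\to F\to G$ is bijective for $n=3$ and injective for $n=2$.
\end{lemma}

\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem, the resolution above is free over
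$U(R)$, and $H_*(R)$ is the homology of $U(G)^{\oplus X}\to U(G)$. Hence $R_\ab$
lies in a free $\OO$-module and the spectral sequence has only two rows. Now use
$H_2(F)=H_3(F)=0$.
\end{proof}

In particular, $H_2(G)$ embeds in $H_0(G;R_\ab)=R/[F,R]$. So $H_2(G)$ is a
finitely generated module if such a $G$ is finitely presented.

\section{Second homology after dividing the relators}\label{sec:divided}

\begin{proposition}\label{prop:divided}
Let $p$ be a prime. Let $R$ be the ideal of $F=\FL_\OO(X)$ generated by
$f_1,\dots,f_h$, and assume that $G=F/R$ is a free $\OO$-module. Inside
$\FL_\Q(X)$, let $D$ be the Lie $\OO$-algebra generated by $X$ and the $f_i/p$,
and let $N$ be the one generated by $\frac1pR$. Then $D$ is a free
$\OO$-module, $N\subseteq D$, and there is an exact sequence
\[
0\to H_3(G)/pH_3(G)\to H_2(D)/\im H_2(N)\to\{c\in H_2(G)\mid pc=0\}\to0.
\]
If $R$ is a free Lie algebra, then $H_2(N)=0$.
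\end{proposition}

\begin{proof}
The substitution $x\mapsto px$, $x\in X$, embeds $D$ in $F$, so $D$ is a free
module. The brackets $[x_1,\dots,x_k,f_i/p]$ with $x_j\in X$ span $\frac1pR$, so
$N\subseteq D$. Since $[F,N]\subseteq N$, we have $D=F+N$, and $N$ is an ideal
of $D$. Since $R\subseteq N\subseteq\Q R$ and $G$ is torsion-free, $F\cap N=R$.
Thus the inclusion $F\subseteq D$ is a map from the extension $R\to F\to G$ to
an extension $N\to D\to G$, and it is the identity on $G$.

The rule $r\mapsto r/p$ defines a map of $G$-modules
$\iota\colon R_\ab\to N_\ab$. It is onto because $\frac1pR$ generates $N$. It is
injective because $R_\ab$ is torsion-free and $\Q N=\Q R$. The map
$R_\ab\to N_\ab$ induced by the inclusion is $p\iota$. Identify $N_\ab$ with
$R_\ab$ by means of $\iota$. By naturality, the differential
$d_D\colon H_n(G)\to H_{n-2}(G;N_\ab)$ of the second extension is then
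\[
d_D=p\,d_F .
\]
Lemma~\ref{lem:relation} now gives, for that extension,
\[
E^\infty_{11}\cong H_3(G)/pH_3(G),\qquad
E^\infty_{20}=\{c\in H_2(G)\mid pc=0\}.
\]
As $E^\infty_{02}=\im H_2(N)$, this is the required sequence.

If $R$ is free on a set $W$, then $\frac1pW$ freely generates a Lie
$\OO$-subalgebra of $N$. This subalgebra contains $\frac1pR$, since
$\frac1p[w_1,\dots,w_j]=p^{j-1}[w_1/p,\dots,w_j/p]$. So it is $N$, and
$H_2(N)=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

Let $F=\FL_\Z(z,u,v)$ and $V=\Z z\oplus\Z u\oplus\Z v$. Let $R$ be the ideal of
$F$ generated by
\[
g_1=z-[u,v],\qquad g_2=u-[v,z],\qquad g_3=v+[z,u].
\]
The table $[u,v]=z$, $[v,z]=u$, $[z,u]=-v$ makes $V$ a Lie ring, since all three
terms of the Jacobi identity for $z,u,v$ vanish. Hence $G=F/R$ is this Lie ring,
and $F=V\oplus R$ additively.

\begin{lemma}\label{lem:R-free}
The Lie ring $R$ is free.
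\end{lemma}

\begin{proof}
By Lazard elimination \cite[Chapter~II, \S2, no.~9]{Bourbaki}, for $y\in Y$ the
Lie ring $\FL_\Z(Y)$ is the direct sum of $\Z y$ and an ideal freely generated
by the elements $(\ad y)^ny'$ with $n\geq0$ and $y'\in Y\setminus\{y\}$.
Eliminating $z$, $u$, $v$ in turn shows that $[F,F]$ is free on a set $W$ of Lie
monomials of degree at least $2$.

For $w\in W$, choose $\bar w\in V$ with $w-\bar w\in R$. Define a Lie
homomorphism $\phi\colon[F,F]\to R$ by $w\mapsto w-\bar w$. Deleting linear
parts is an additive bijection $\rho\colon R\to[F,F]$, as both groups are
complements to $V$. The composite $\rho\phi$ changes a homogeneous element only
by terms of lower degree, so it is bijective. Hence so is $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Define $\pi\colon L_0\to\FL_\Q(z,u,v)$ by fixing $z,u,v$ and sending $q_i$ to
$g_i/2$. The $q_i$ span $(L_0)_\ab$, and their images have linear parts
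$z/2,u/2,v/2$. Lemma~\ref{lem:criterion} gives (1). It also identifies $L$ with
$\im\pi$, which is the ring $D$ of Proposition~\ref{prop:divided} for $p=2$.

The bracket $\Lambda^2G\to G$ is bijective. So $H_2(G)=0$, the differential on
$\Lambda^3G$ is zero, and $H_3(G)=\Lambda^3G\cong\Z$. By
Proposition~\ref{prop:divided} and Lemma~\ref{lem:R-free}, $H_2(L)\cong\Z/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

Take $\OO=\Z_{(5)}$, $F=\FL_\OO(t,a)$, $G=F/(f_1,f_2)$ and $D=P\otimes\OO$.
Write $\delta=\ad t$, and say that $y$ has \emph{weight} $n$ if $\delta y=ny$.
Then
\[
f_1=(\delta-1)(\delta-2)(\delta+1)a .
\]
The numbers $1,2,-1$ are distinct modulo $5$. So whenever elements $t,a$ of a
Lie $\OO$-algebra satisfy $f_1=0$, there is a unique decomposition $a=s+e+x_0$
into elements of weights $1,2,-1$. We then have $\delta^2a=a+3e$, $w=-s-3x_0$
and $[w,\delta w]=-6[s,x_0]$, and therefore
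\begin{equation}\label{eq:f2}
f_2=3[s,e]-3\bigl([e,x_0]+2[s,s,x_0]\bigr)-18[x_0,s,x_0].
\end{equation}
The three terms have weights $3,1,-1$. These too are distinct modulo $5$, so
$f_2=0$ if and only if each term vanishes.

\begin{lemma}\label{lem:Pab}
The elements $t$ and $b=a-2f_1/5$ span $P_\ab$.
\end{lemma}

\begin{proof}
Modulo $[P,P]$ we have $f_1\equiv2a$, whence $a\equiv5b$ and $f_1/5\equiv2b$.
We show that the class of $f_2/5$ is zero. It is killed by $5$, so it is enough
to do this in $P_\ab\otimes\OO=D_\ab$.

Let $S=\OO f_1+[F,S]$ be the ideal of $F$ generated by $f_1$. By \eqref{eq:f2},
applied in $F/S$, the element $g=(\delta-3)(\delta-1)(\delta+1)f_2$ lies in $S$.
Its linear part is zero, while that of $f_1$ is $2a$, so $g\in[F,S]$. Since
$\frac15S\subseteq D$, we get $g/5\in[D,D]$. But $g/5\equiv3f_2/5$ modulo
$[t,D]$, and $3$ is a unit in $\OO$.
\end{proof}

\begin{lemma}\label{lem:G}
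The $\OO$-module $G$ has a basis consisting of $t,s,e$ and $x_n=(\ad s)^nx_0$,
$n\geq0$, with
\begin{gather*}
[t,s]=s,\qquad[t,e]=2e,\qquad[s,e]=0,\qquad[x_i,x_j]=0,\\
[t,x_n]=(n-1)x_n,\qquad[s,x_n]=x_{n+1},\qquad[e,x_n]=-2x_{n+2}.
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{eq:f2}, in $G$ we have $[s,e]=0$, $[e,x_0]=-2x_2$ and $[x_0,x_1]=0$.
The first two equalities and the weights give all the listed brackets other than
$[x_i,x_j]=0$. The Leibniz rule gives
\[
\bigl((\ad s)^2+\tfrac12\ad e\bigr)[x_i,x_j]=2[x_{i+1},x_{j+1}],\qquad
[s,x_i,x_{j-1}]=[x_{i+1},x_{j-1}]+[x_i,x_j].
\]
The first identity shows that $[x_i,x_{i+1}]=0$ for all $i$. The second then
shows that $[x_i,x_j]=0$, by induction on $j-i$. So the listed elements span
$G$.

For independence, form the semidirect product of the abelian Lie algebra
$\OO[X]$ with the span of the operators $t=X\frac{d}{dX}-1$, $s=X$, $e=-2X^2$.
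With $x_n=X^n$, it has the stated basis and brackets. By \eqref{eq:f2}, its
elements $t$ and $a=s+e+x_0$ satisfy $f_1=f_2=0$. So $G$ maps to it, and each
listed element goes to the basis element of the same name.
\end{proof}

\begin{lemma}\label{lem:H3}
The group $H_3(G)/5H_3(G)$ is infinite.
\end{lemma}

\begin{proof}
Let $v_0,v_1,v_2$ be the standard basis of $\Z^3$, with indices read modulo $3$,
and put $\epsilon(i,j,k)=\det(v_i,v_j,v_k)$. For $r=1,2$ the map
$v_i\mapsto v_{i+r}$ has trace zero, so
\begin{equation}\label{eq:trace}
\epsilon(i+r,j,k)+\epsilon(i,j+r,k)+\epsilon(i,j,k+r)=0 .
\end{equation}
For each $n\geq0$ divisible by $5$, define $\chi_n\colon\Lambda^3G\to\F_5$ by
\[
\chi_n(x_i\wedge x_j\wedge x_k)=\epsilon(i,j,k)\qquad\text{if }i+j+k=3n+3,
\]
and by zero on all other wedges of basis elements.

We claim that $\chi_n$ kills boundaries. The differential preserves the number
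of factors $x_i$. So we need only consider the boundary of
$h\wedge x_i\wedge x_j\wedge x_k$ with $h\in\{t,s,e\}$, which up to sign is
\[
[h,x_i]\wedge x_j\wedge x_k+x_i\wedge[h,x_j]\wedge x_k+x_i\wedge x_j\wedge[h,x_k].
\]
For $h=s,e$, it is killed by \eqref{eq:trace}. For $h=t$, it equals
$(i+j+k-3)\,x_i\wedge x_j\wedge x_k$, and it is killed because $5\mid3n$.

Thus the $\chi_n$ are functionals on $H_3(G)/5H_3(G)$. They are linearly
independent: on the cycle $x_m\wedge x_{m+1}\wedge x_{m+2}$, the value of
$\chi_n$ is $1$ if $m=n$ and $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The elements $t,b$ have linear parts $t,a/5$. So (1) follows from
Lemma~\ref{lem:Pab} and Lemma~\ref{lem:criterion}, applied to the inclusion
$P\subseteq\FL_\Q(t,a)$.

By Lemma~\ref{lem:G}, Proposition~\ref{prop:divided} applies to $D$ with $p=5$.
Together with Lemma~\ref{lem:H3}, it shows that $H_2(D)=H_2(P)\otimes\OO$ has an
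infinite quotient $Q$ with $25Q=0$. Since $Q/5Q$ maps onto $5Q$, the group
$Q/5Q$ is infinite. Hence $H_2(P)\otimes\F_5$ is infinite, and it is countable
because $P$ is.

Finally, $P$ is additively free, as multiplying $t$ and $a$ by $5$ embeds it in
$\FL_\Z(t,a)$. Since $H_2(P)$ is not finitely generated, the remark after
Lemma~\ref{lem:relation} shows that $P$ is not finitely presented.
\end{proof}

\section{Embedding and parafreeness of \texorpdfstring{$A$}{A}}\label{sec:embedding}

Write $Y_1,\dots,Y_6$ for $1+a,1+b,1+c,1+d,1+x,1+y$. The words in the $Y_i$ form
a basis of $T$, each has augmentation $1$, and
\[
e_\ell=Y_1Y_2^\ell Y_3-Y_4Y_5^\ell Y_6 .
\]
Call $Y_1Y_2^\ell Y_3$ an \emph{$\ell$-block}, and call a word \emph{reduced} if
it contains no block. In $A$, every word equals a reduced one, because replacing
an $\ell$-block by $Y_4Y_5^\ell Y_6$ removes a letter $Y_1$.

Put $E=\kk\langle x_1,x_2,x_3,x_4\rangle$ and $X_i=1+x_i$. Define a morphism of
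augmented algebras $\theta\colon T\to E$ by
\[
(Y_1,\dots,Y_6)\longmapsto(X_1,\ X_2X_3,\ X_2X_4,\ X_1X_2,\ X_3X_2,\ X_4).
\]
It kills every $e_\ell$, so it is also defined on $A_0$ and on $A$.

\begin{lemma}\label{lem:embedding}
Distinct reduced words have distinct images under $\theta$. Consequently,
$\theta$ is injective on $A$.
\end{lemma}

\begin{proof}
Suppose that $u\neq v$ are reduced and $\theta(u)=\theta(v)$. After cancelling
their common prefix, both are nonempty and their first letters differ. Among the
six words $\theta(Y_i)$, the only one that is a prefix of another is $X_1$, a
prefix of $X_1X_2$. So we may assume that $u=Y_1u'$ and $v=Y_4v'$, with
$\theta(u')=X_2\theta(v')$. This equation forces $u'$ to begin with $Y_2$ or
$Y_3$. If $u'$ begins with $Y_2$, then $v'$ begins with $Y_5$, and deleting
these two letters leaves an equation of the same form. Hence $u'$ begins with
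$Y_2^\ell Y_3$ for some $\ell\geq0$, and $u$ is not reduced, a contradiction.
The last assertion follows because the reduced words span $A$ and the words in
the $X_i$ form a basis of $E$.
\end{proof}

\begin{proposition}\label{prop:parafree}
The algebra $A$ is parafree on $a,b,c,d$, and $\ker(A_0\to A)=I(A_0)^\omega$.
\end{proposition}

\begin{proof}
Modulo $I(T)^2$ we have
\begin{equation}\label{eq:linear}
e_\ell\equiv(a+c-d-y)+\ell(b-x).
\end{equation}
So $a,b,c,d$ span $I(B)/I(B)^2$ for both $B=A$ and $B=A_0$. Their images under
$\theta$ have linear parts $x_1$, $x_2+x_3$, $x_2+x_4$, $x_1+x_2$, which form a
basis. Apply Lemma~\ref{lem:criterion} to $\theta\colon B\to E$, and use
Lemma~\ref{lem:embedding}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:length}}\label{sec:homology}

Two blocks in a word never overlap, and no block involves $Y_4$, $Y_5$ or $Y_6$.
Hence, for any words $u$ and $v$:
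\begin{enumerate}
\item[$(*)$] the blocks of $uY_4Y_5^\ell Y_6v$ are those of $u$ and those of
$v$, and $uY_1Y_2^\ell Y_3v$ has exactly one more, the displayed $\ell$-block.
\end{enumerate}

\begin{proposition}\label{prop:count}
Put $\Delta=I(T)$. The $\kk$-module $J/(\Delta J+J\Delta)$ is free on the
classes of $e_\ell$, $\ell\geq0$.
\end{proposition}

\begin{proof}
These classes span, as $ue_\ell v\equiv\varepsilon(u)\varepsilon(v)e_\ell$. Let
$\nu_m\colon T\to\kk$ be the linear map that sends a word to its number of
$m$-blocks. Then
\begin{equation}\label{eq:count}
\nu_m(ue_\ell v)=
\begin{cases}\varepsilon(u)\varepsilon(v),&m=\ell,\\0,&m\neq\ell.\end{cases}
\end{equation}
This holds for words $u,v$ by $(*)$, and for all $u,v\in T$ by bilinearity. So
the $\nu_m$ vanish on $\Delta J+J\Delta$ and are dual to the $e_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is in Proposition~\ref{prop:parafree}. In the exact sequence of left
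$A$-modules $0\to J/J\Delta\to\Delta/J\Delta\to I(A)\to0$, the middle term is
free on $a,b,c,d,x,y$. This gives the Hopf formula
\[
H_2(A)=\Tor_1^A(\kk,I(A))=\ker\bigl(J/(\Delta J+J\Delta)\to\Delta/\Delta^2\bigr).
\]
By Proposition~\ref{prop:count} and \eqref{eq:linear}, this kernel is free on
the elements $e_\ell-\ell e_1+(\ell-1)e_0$, $\ell\geq2$.

If $A$ were finitely presented, then $J$ would be a finitely generated ideal,
since finite presentability does not depend on the finite generating set. Then
$J/(\Delta J+J\Delta)$ would be a finitely generated module. As $\kk\neq0$, this
contradicts Proposition~\ref{prop:count}.
\end{proof}

\subsection{The transfinite powers}

Put $I=I(A_0)$ and $K=\ker(A_0\to A)$. Let
$E'=\kk\langle x_1,\dots,x_4,z_2,z_3,\dots\rangle$, and set $z_0=z_1=0$. Define
a linear map $\Phi\colon T\to E'$ on words as follows: replace each $\ell$-block
by its image under $\theta$ plus $z_\ell$, and replace each remaining letter by
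its image under $\theta$. By $(*)$,
\begin{equation}\label{eq:mark}
\Phi(ue_\ell v)=\Phi(u)\,z_\ell\,\Phi(v)\qquad(u,v\in T).
\end{equation}
In particular, $\Phi$ is defined on $A_0$. Let $\Phi_h$ be its component of
degree $h$ in the $z_\ell$, so that $\Phi_0=\theta$.

\begin{lemma}\label{lem:powers}
For all $h\geq1$, we have $I^{\omega\cdot h}=K^h\neq0$.
\end{lemma}

\begin{proof}
The ideal $K^h$ is spanned by the products $u_0e_{\ell_1}u_1\cdots e_{\ell_h}u_h$,
where $\ell_i\geq2$ and the $u_i$ are words. By \eqref{eq:mark}, $\Phi_h$ kills
$K^{h+1}$, and
\begin{equation}\label{eq:Phih}
\Phi_h(u_0e_{\ell_1}u_1\cdots e_{\ell_h}u_h)
=\theta(u_0)z_{\ell_1}\theta(u_1)\cdots z_{\ell_h}\theta(u_h).
\end{equation}
Modulo $K^{h+1}$, the $u_i$ may be taken reduced. The right-hand sides are then
distinct words in the $X_i$ and $z_\ell$, by Lemma~\ref{lem:embedding}. Hence
$K^h\neq0$ and $K^h\cap\ker\Phi_h=K^{h+1}$.

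We have $I^\omega=K$ by Proposition~\ref{prop:parafree}. Assume that
$I^{\omega\cdot h}=K^h$. Then $I^{\omega\cdot h+n}=\sum_{i+j=n}I^iK^hI^j$. This
ideal contains $K^{h+1}$, because $K\subseteq I^n$. By \eqref{eq:Phih}, its
image under $\Phi_h$ lies in $I(E')^n$. Since $\bigcap_nI(E')^n=0$, intersecting
over $n$ gives
\[
K^{h+1}\subseteq I^{\omega\cdot(h+1)}\subseteq K^h\cap\ker\Phi_h=K^{h+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
The algebra $A_0$ is graded by the length of words in the $Y_i$, and $K^h$ lies
in degrees at least $h$. So Lemma~\ref{lem:powers} gives
$I^{\omega^2}=\bigcap_hK^h=0$, while $I^\alpha\neq0$ for every
$\alpha<\omega^2$. Once two consecutive terms agree, the series stays constant.
This therefore happens for the first time at $\omega^2$.
\end{proof}

\end{document}
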